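\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{scholium}[theorem]{Scholium}

\newcommand{\Ltr}{{\blacktriangleright}}
\newcommand{\ltr}{{\triangleright}}
\newcommand{\nxt}{\mathsf{next}}
\newcommand{\Sh}{\mathrm{Sh}}
\newcommand{\Opn}{\mathcal{O}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\X}{\mathbf{X}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\op}{\mathrm{op}}
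\newcommand{\Pf}{\mathsf{P}_{\mathsf{f}}}
\newcommand{\imp}{\Rightarrow}
\newcommand{\inh}{{\downarrow}}

\title{L\"ob Induction is Step-Indexing\\[4pt]
\large The Height of a Later Modality and the Limits of Clock Quantification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\emph{Synthetic guarded domain theory} replaces the step-indices of programming semantics by a later modality subject to L\"ob induction, and its multi-clock form obtains coinduction by quantifying over clocks. Its models have been studied one construction at a time, leaving unclear how much of step-indexing the axioms remember. We show that every model in a Grothendieck topos has a canonical open surjection onto the topos of presheaves on a unique ordinal, and that such surjections classify the later modalities satisfying two laws familiar from the topos of trees. In this setting L\"ob induction is moreover equivalent to algebraic compactness for guarded domain equations. Finally we prove that, under the usual axioms for clocks, clock quantification fails to commute with existential quantification in \emph{every} elementary topos. The proof is a paradox in higher-order logic. It shows that Clocked Cubical Type Theory refutes propositional resizing and has no standard model in any Grothendieck $\infty$-topos.
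\end{abstract}

\section{Introduction}

\subsection{Step-indexing and synthetic guarded domain theory}

A circular definition can often be repaired by stratification: one defines an approximation for each number $n$ of remaining computation steps, in terms of the approximations for smaller numbers. This is the \emph{step-indexing} of Appel and McAllester~\cite{AM01}. Nakano's \emph{later modality}~\cite{Nak} lets one carry out such constructions without mentioning the indices. It comes with the principle of \emph{L\"ob induction},
\[ (\ltr p\imp p)\imp p, \]
which takes the place of induction on $n$ and underlies program logics such as Iris~\cite{Iris}.

Birkedal, M{\o}gelberg, Schwinghammer, and St{\o}vring~\cite{BMSS} developed this idea into \emph{synthetic guarded domain theory} (\textbf{SGDT}). In the \emph{topos of trees}, whose objects are presheaves on $\omega$, the operator $\ltr$ extends to an endofunctor $\Ltr$, and every domain equation guarded by $\Ltr$ has a unique solution. They proved the same for sheaves on any frame with a well-founded basis, and Stepanenko and Timany~\cite{ST} have since treated presheaves on ordinals.

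Palombi and Sterling~\cite{PS} proposed elementary axioms for SGDT: a well-pointed left exact endofunctor that supports L\"ob induction. They gave general methods for building models of these axioms, and they identified the geometric theories classified by the best known ones. Their axioms mention neither indices nor domain equations. Their universal properties, in turn, concern the underlying topoi and make no reference to the later modality.

\subsection{Clock quantification and coinduction}

Atkey and McBride~\cite{AMcB} index the later modality by \emph{clocks} $k$, and add a quantifier $\forall k$ with an operation
\[ \mathsf{force}:(\forall k.\,\Ltr_kA)\to\forall k.\,A. \]
If a functor $F$ commutes with $\forall k$, then the type $\forall k.\,\mu X.F(\Ltr_kX)$ is a final $F$-coalgebra. The reach of the method therefore depends on which constructions commute with $\forall k$. In the presheaf model of Bizjak and M{\o}gelberg~\cite{BM}, a close relative of the model of Sterling and Harper~\cite{SH}, polynomial functors do. Finite powersets and existential quantifiers do not, although they are needed for nondeterminism and for bisimilarity.

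\subsubsection{Kristensen, M{\o}gelberg, and Vezzosi's induction under clocks}

\emph{Clocked Cubical Type Theory} (\textbf{CCTT})~\cite{KMV} removes this limitation by a principle of \emph{induction under clocks} for higher inductive types. The principle implies that $\forall k$ commutes with finite powersets and with propositional truncation. The second of these amounts to an axiom of choice over clocks:
\begin{equation}\label{eq:choice}
 \bigl(\forall k.\,\exists x{:}A.\,R(k,x)\bigr)\imp\exists f{:}(\forall k.A).\,\forall k.\,R(k,fk).
\end{equation}
The theory is justified by a model in presheaves of cubical sets.

\subsubsection{M{\o}gelberg's transfinite clocks}

To relate theorems of CCTT to ordinary sets, M{\o}gelberg~\cite{Mog} returns to set-valued presheaves and replaces $\omega$ by a larger ordinal, as in Transfinite Iris~\cite{TIris}. With $\omega_1$, clock quantification commutes with finite powersets and with existential quantification over countable sets. Larger ordinals accommodate larger sets, but none of these models validates \eqref{eq:choice} in general. This leaves open whether uncountable ordinals are needed, and whether a topos of some other kind could do better.

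\subsection{Goals and structure of this paper}

The developments above suggest three questions about models of SGDT in general.
\begin{enumerate}
\item Is every model step-indexed, and does the topos of trees have a universal property \emph{as a model}?
\item Does L\"ob induction suffice to solve guarded domain equations?
\item Does any topos validate choice over clocks?
\end{enumerate}
For Grothendieck topoi we answer the first two questions positively. Write $\widehat\rho$ for the topos of presheaves on an ordinal $\rho$.

\begin{thmA}
Let $\Ltr$ be a pointed left exact endofunctor on the category of sheaves of a Grothendieck topos $\X$. The following are equivalent.
\begin{enumerate}
\item $\Ltr$ supports L\"ob induction.
\item $\Ltr$ is step-indexed by a morphism $\X\to\widehat\rho$ for some ordinal $\rho$: it sends maps invertible over the open $\alpha$ to maps invertible over the open $\alpha+1$.
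\item Every locally contractive endofunctor of a complete $\Sh(\X)$-enriched category has an initial algebra whose inverse is a final coalgebra.
\end{enumerate}
In that case there are a unique ordinal $\rho$ and an essentially unique surjection $\X\to\widehat\rho$ whose inverse image commutes with $\ltr$, and this surjection is open. Every open surjection $\X\to\widehat\rho$ arises in this way from exactly one standard later modality, up to isomorphism.
\end{thmA}

Here \emph{standard} refers to two laws (Definition~\ref{def:standard}) that hold in all the set-valued presheaf models mentioned above. We answer the third question negatively, for all elementary topoi.

\begin{thmB}
Let $K$ be an object of clocks in an elementary topos, with later operators $\ltr_k$ that satisfy L\"ob induction and force, and suppose that $\neg\forall k.\bot$. Then choice over clocks fails for $A=\Omega^K$. By the same argument, CCTT proves the negation of propositional resizing.
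\end{thmB}

CCTT itself remains consistent, by its cubical model. Theorem~B says that its predicativity is essential to its account of coinduction.

\subsubsection*{Structure of this paper}

Section~\ref{sec:prelim} relates later modalities on types to later operators on propositions. In Section~\ref{sec:rep} we construct the ordinal $\rho$, called the \emph{height} of a model, and classify the standard models. Section~\ref{sec:dom} solves domain equations and completes the proof of Theorem~A. In Section~\ref{sec:coind} we show that the height determines which coinductive predicates are computed by clocks, and that uncountable ordinals are indeed needed for finite powersets. Section~\ref{sec:paradox} proves Theorem~B by an argument that uses no ordinals; it depends on the earlier sections only for definitions. Three auxiliary lemmas are proved in Appendix~\ref{sec:app}.

\section{Later modalities and later operators}\label{sec:prelim}

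We adopt the terminology of~\cite{PS}. A \emph{geometric universe} is an elementary topos with a natural numbers object. From now on, a \emph{topos} $\X$ is a Grothendieck topos over $\Set$, and $\Sh(\X)$ is its category of sheaves. Subterminal objects are called \emph{opens}, and those of $\Sh(\X)$ form the frame $\Opn(\X)$. Our metatheory is ZFC; arguments in the internal language are intuitionistic.

\subsection{Models of guarded recursion}

\begin{definition}
A \emph{later modality} on a geometric universe $\E$ is a left exact functor $\Ltr:\E\to\E$ with a natural transformation $\nxt:\mathrm{id}\to\Ltr$. It is \emph{well-pointed} if $\Ltr\nxt=\nxt_{\Ltr}$. A \emph{morphism} of later modalities is a natural transformation commuting with $\nxt$.
\end{definition}

\begin{definition}
A \emph{later operator} is a map $\ltr:\Omega\to\Omega$ that preserves $\top$ and $\wedge$. It \emph{supports L\"ob induction} if $\forall p.\,(\ltr p\imp p)\imp p$ holds.
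\end{definition}

A later operator is internally monotone: $p\imp q$ implies $\ltr p\imp\ltr q$. A later modality acts on subobjects $S\subseteq A$ by $\ltr S=\nxt_A^{-1}(\Ltr S)$. This action commutes with pullback and finite intersection, so it is given by a later operator. For an open $U$ we have $\ltr U=\Ltr U$. Since $\Ltr$ preserves diagonals,
\begin{equation}\label{eq:nexteq}
\nxt\,x=\nxt\,y\iff\ltr(x=y).
\end{equation}

\begin{definition}
A \emph{model} is a geometric universe with a later modality whose operator supports L\"ob induction. It is a \emph{Grothendieck model} if the universe is of the form $\Sh(\X)$.
\end{definition}

Unlike Palombi and Sterling, we do not require well-pointedness. They use it to derive guarded fixed points from L\"ob induction~\cite[\S3.1]{PS}, but that derivation can be made without it.

\begin{lemma}[Guarded fixed points]\label{lem:fix}
In any model, let $U$ be an open and let $f:U\times\Ltr A\to A$. There is a unique $x:U\to A$ such that $x=f(\nxt\,x)$ over $U$.
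\end{lemma}

See Appendix~\ref{app:fix} for the proof.

\subsection{The free later modality on a later operator}

Write $\widetilde A$ for the object of subsets of $A$ with at most one element, and write $s\inh$ for the statement that $s\in\widetilde A$ is inhabited.

\begin{construction}\label{con:plus}
Given a later operator $\ltr$, define
\[ A^+=\{s\in\widetilde A\mid\ltr(s\inh)\}/{\sim},\qquad s\sim t\iff\ltr(s=t). \]
Maps act by direct image, and we put $\nxt^+a=[\{a\}]$.
\end{construction}

\begin{lemma}\label{lem:plus}
Let $\ltr$ be a later operator, and let $\Ltr$ be a later modality with operator $\ltr'$.
\begin{enumerate}
\item $(-)^+$ is a well-pointed later modality with operator $\ltr$.
\item There is at most one morphism $(-)^+\to\Ltr$. It exists if and only if $\ltr\le\ltr'$.
\item Suppose $\ltr=\ltr'$. Then this morphism is invertible if and only if $\nxt:A\to\Ltr A$ is epic for every injective object $A$.
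\end{enumerate}
\end{lemma}

See Appendix~\ref{app:plus} for the proof.

\begin{scholium}
For an idempotent operator, Construction~\ref{con:plus} is the plus construction in the elementary form due to Johnstone~\cite{J74}. Khanjanzadeh and Madanshekaf~\cite{KM} study sheafification for operators that need not be idempotent. L\"ob operators on $\Omega$, and fixed point theorems for them, go back to the scattered topoi of Esakia, Jibladze, and Pataraia~\cite{EJP}; see also Litak~\cite{Lit} and Visser and Litak~\cite{VL}. By Lemma~\ref{lem:plus}, every such operator extends to a model in the sense of~\cite{PS}.
\end{scholium}

\section{The universal property of step-indexing}\label{sec:rep}

\subsection{Topoi over an ordinal}

The opens of $\widehat\rho$ are the downsets of $\rho$, that is, the ordinals $\alpha\le\rho$. The presheaf represented by $\beta<\rho$ is the open $\beta+1$. As $\widehat\rho$ is localic, a morphism $\tau:\X\to\widehat\rho$ is determined up to unique isomorphism by a frame homomorphism $\rho+1\to\Opn(\X)$. This is an increasing chain of opens
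\[ 0=\tau_0\le\tau_1\le\dots\le\tau_\rho=1,\qquad\tau_\lambda=\bigvee_{\alpha<\lambda}\tau_\alpha\quad\text{for limit }\lambda. \]
We identify isomorphic morphisms.

A morphism of topoi is a \emph{surjection} if its inverse image is conservative, and it is \emph{open} if its inverse image preserves first-order logic. A morphism into a localic topos is a surjection exactly when its frame homomorphism is injective, and it is open exactly when that homomorphism preserves implication and arbitrary meets~\cite[A4.6, C1.5, C3.1]{Ele}. A nonempty set of ordinals has a least element, so in our case meets are always preserved. We obtain the following criterion.

\begin{observation}\label{obs:open}
A morphism $\tau:\X\to\widehat\rho$ is a surjection if and only if its chain is strictly increasing. It is open if and only if $(\tau_\beta\imp\tau_\alpha)=\tau_\alpha$ for all $\alpha<\beta\le\rho$.
\end{observation}

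\begin{construction}[Step-indexed later modality]
For $\tau:\X\to\widehat\rho$ and $p:\Omega$, put
\[ \ltr_\tau p=\bigvee_{\alpha<\rho}\bigl(\tau_{\alpha+1}\wedge(\tau_\alpha\imp p)\bigr). \]
This is a later operator by the next lemma. Let $\Ltr_\tau$ be the later modality obtained from it by Construction~\ref{con:plus}.
\end{construction}

\begin{lemma}\label{lem:tau}
Let $\tau:\X\to\widehat\rho$ be a morphism.
\begin{enumerate}
\item $\ltr_\tau$ is the least later operator $\ltr$ such that $\tau_{\alpha+1}\le\ltr\tau_\alpha$ for all $\alpha<\rho$.
\item Every later operator satisfying these inequalities supports L\"ob induction.
\item If $\tau$ is open, then $\ltr_\tau\tau_\alpha=\tau_{\alpha+1}$ for all $\alpha<\rho$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The operator $\ltr_\tau$ is monotone, and $\ltr_\tau\top=\bigvee_{\alpha<\rho}\tau_{\alpha+1}=\top$. The $\alpha$th disjunct of $\ltr_\tau p$ and the $\beta$th disjunct of $\ltr_\tau q$ together imply the $\min(\alpha,\beta)$th disjunct of $\ltr_\tau(p\wedge q)$. Thus $\ltr_\tau$ is a later operator. It satisfies the inequalities because the $\alpha$th disjunct of $\ltr_\tau\tau_\alpha$ is $\tau_{\alpha+1}$. If $\ltr$ also satisfies them, then $\tau_{\alpha+1}\wedge(\tau_\alpha\imp p)$ implies $\ltr\tau_\alpha\wedge(\tau_\alpha\imp p)$, which implies $\ltr p$.

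(2) Work in the context of $p:\Omega$ with $\ltr p\imp p$. We prove $\tau_\alpha\imp p$ by induction on $\alpha\le\rho$. The zero and limit cases are immediate. At a successor, $\tau_{\alpha+1}$ implies $\ltr\tau_\alpha$, hence $\ltr p$, hence $p$. The case $\alpha=\rho$ gives $p$.

(3) The $\beta$th disjunct of $\ltr_\tau\tau_\alpha$ is $\tau_{\beta+1}$ for $\beta\le\alpha$. For $\beta>\alpha$ it is $\tau_\alpha$, by Observation~\ref{obs:open}.
\end{proof}

\begin{definition}
A later modality $\Ltr$ on $\Sh(\X)$ is \emph{step-indexed by} $\tau:\X\to\widehat\rho$ if it satisfies the following equivalent conditions.
\begin{enumerate}
\item For $\alpha<\rho$, if $f$ is invertible over $\tau_\alpha$ then $\Ltr f$ is invertible over $\tau_{\alpha+1}$.
\item For $\alpha<\rho$, we have $\tau_{\alpha+1}\le\Ltr\tau_\alpha$.
\item There is a morphism $\Ltr_\tau\to\Ltr$, necessarily unique.
\end{enumerate}
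\end{definition}

Indeed, (1) applied to $\tau_\alpha\to1$ gives (2), and (2) gives (1) because $\Ltr(f\times\tau_\alpha)\cong\Ltr f\times\Ltr\tau_\alpha$. Conditions (2) and (3) are equivalent by Lemmas~\ref{lem:plus}(2) and~\ref{lem:tau}(1).

\begin{example}[Presheaf models]\label{ex:psh}
A functor $r:\mathbb C\to\rho$ induces $\tau:\widehat{\mathbb C}\to\widehat\rho$ with $\tau_\alpha=\{c\mid rc<\alpha\}$. A sieve $p$ on $c$ satisfies $\ltr_\tau p$ exactly when it contains every $d\to c$ with $rd<rc$. Hence
\[ (\Ltr_\tau A)(c)=\lim_{d\to c,\ rd<rc}A(d). \]
The morphism $\tau$ is an open surjection provided that $r$ is surjective and that for each $\alpha<rc$ there is some $d\to c$ with $rd=\alpha$.

Taking $r$ to be the identity gives the usual later modality on $\widehat\rho$, which acts on opens by $\alpha\mapsto\min(\alpha+1,\rho)$. The rank function of a well-founded poset gives the usual modality on its presheaves. In the multi-clock models~\cite{BM,SH,Mog}, a stage of the slice over the object of clocks is a finite set of clocks with remaining times, one clock being distinguished. Their later modality is obtained by letting $r$ be the time remaining on that clock.
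\end{example}

\subsection{The height and the time map of a model}

\begin{definition}
For a later modality on $\Sh(\X)$, define opens
\[ U_0=0,\qquad U_{\alpha+1}=\ltr U_\alpha,\qquad U_\lambda=\bigvee_{\alpha<\lambda}U_\alpha. \]
This chain is increasing and $\Opn(\X)$ is a set. The \emph{height} of the modality is the least $\rho$ such that $U_{\rho+1}=U_\rho$.
\end{definition}

\begin{theorem}[Representation]\label{thm:rep}
For a later modality $\Ltr$ of height $\rho$ on $\Sh(\X)$, the following are equivalent:
\begin{enumerate}
\item $\Ltr$ supports L\"ob induction;
\item $U_\rho=1$;
\item $\Ltr$ is step-indexed by some morphism.
\end{enumerate}
In that case the chain $(U_\alpha)_{\alpha\le\rho}$ defines an open surjection $\tau:\X\to\widehat\rho$ that step-indexes $\Ltr$ and satisfies $\tau^*(\ltr S)=\ltr(\tau^*S)$ for every subobject $S$ of every presheaf on $\rho$. It is the only surjection from $\X$ to a topos of the form $\widehat\sigma$ whose inverse image commutes with $\ltr$.
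\end{theorem}

We call $\tau$ the \emph{time map} of the model.

\begin{proof}
Since $\ltr U_\rho=U_\rho$, (1) implies (2). Given (2), the chain defines a morphism $\tau$ that step-indexes $\Ltr$. Lemma~\ref{lem:tau}(2) shows that (3) implies (1).

The chain is strictly increasing by the minimality of $\rho$. For $\alpha<\beta\le\rho$, L\"ob induction gives
\[ U_\alpha\le(U_\beta\imp U_\alpha)\le(\ltr U_\alpha\imp U_\alpha)\le U_\alpha. \]
Hence $\tau$ is an open surjection by Observation~\ref{obs:open}.

Let $S\subseteq A$ be presheaves on $\rho$. The maps $\tau^*x$, for $x:\beta+1\to A$, cover $\tau^*A$. It therefore suffices to compare $\tau^*\ltr S$ and $\ltr\tau^*S$ after pullback along each of them. The pullback $x^{-1}S$ is an open $\alpha\le\beta+1$. As $\ltr$ commutes with pullback, the two subobjects become $U_{\min(\alpha+1,\beta+1)}$ and $\ltr U_\alpha\wedge U_{\beta+1}$, which are equal.

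Finally, if the inverse image of $\tau':\X\to\widehat\sigma$ commutes with $\ltr$, then $\tau'_\alpha=U_\alpha$ for all $\alpha\le\sigma$ by induction. Thus $U_\sigma=1$ and $\sigma\ge\rho$. If $\tau'$ is a surjection then its chain is strictly increasing, so $\sigma=\rho$ and $\tau'=\tau$.
\end{proof}

In logical terms, every Grothendieck model of height $\rho$ receives a conservative interpretation of the first-order logic of $\widehat\rho$, later operator included. The last two paragraphs of the proof apply equally to the chain $(U_\alpha)_{\alpha\le\sigma}$ for any $\sigma\ge\rho$, which gives the following.

\begin{corollary}[Universal property]
A Grothendieck model has a morphism to $\widehat\sigma$ whose inverse image commutes with $\ltr$ if and only if its height is at most $\sigma$, and the morphism is then unique. With respect to such morphisms, the topos of trees is the terminal Grothendieck model of the axiom $\exists n{:}\mathbb N.\,\ltr^n\bot$.
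\end{corollary}

\begin{scholium}
The closest precedent for Theorem~\ref{thm:rep} comes from provability logic. The Cantor--Bendixson rank function of a scattered space is an open continuous surjection onto an ordinal with its downset topology; see Beklemishev and Gabelaia~\cite[\S4.1]{BG}. Our openness argument is a point-free form of theirs. Here the operator is arbitrary, and $\X$ need not be scattered, localic, or have any points.
\end{scholium}

\subsection{Classification of the standard models}

The time map alone cannot determine every later modality.

\begin{example}
Any left exact $T:\Set\to\Set$ has a unique natural transformation from the identity. On presheaves over the ordinal $2$, the formula $\Ltr(A_1\to A_0)=(TA_0\to1)$ then defines a well-pointed model. Its time map is the identity whenever $T\emptyset=\emptyset$.
\end{example}

\begin{example}[Continuous time]\label{ex:real}
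On sheaves over the frame $[0,\infty]$, put $(\Ltr A)(a)=A(\max(a-1,0))$, with $\nxt$ given by restriction. On opens we have $\ltr a=a+1$, so this is a model of height $\omega$. The frame has no well-founded basis. For the time map $\tau$ we have $\ltr_\tau\frac12=1$, whereas $\ltr\frac12=\frac32$.
\end{example}

The following two laws exclude these two phenomena.

\begin{definition}\label{def:standard}
A Grothendieck model of height $\rho$ is \emph{standard} if:
\begin{enumerate}
\item[(S1)] $\nxt:A\to\Ltr A$ is epic for every injective $A$;
\item[(S2)] for each $\alpha\le\rho$, the sequent $p:\Omega\mid\ltr p\vdash U_\alpha\vee(U_\alpha\imp p)$ holds.
\end{enumerate}
\end{definition}

In the language of~\cite{BMSS}, (S1) says that injective objects are total and inhabited. The instance $\alpha=1$ of (S2) is the Iris rule $\ltr p\vdash\ltr\bot\vee(\ltr\bot\imp p)$~\cite{Iris}.

\begin{theorem}[Classification]\label{thm:class}
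The assignment $\tau\mapsto\Ltr_\tau$ is a bijection from open surjections $\X\to\widehat\rho$ to isomorphism classes of standard models of height $\rho$ on $\Sh(\X)$. Its inverse takes a model to its time map. Among all models with time map $\tau$, the standard one is initial.
\end{theorem}

\begin{proof}
Let $\tau$ be an open surjection. By Lemma~\ref{lem:tau}, $\Ltr_\tau$ is a model with $U_\alpha=\tau_\alpha$ for $\alpha\le\rho$, so it has height $\rho$ and time map $\tau$. It satisfies (S1) by Lemma~\ref{lem:plus}(3). It satisfies (S2) because the $\beta$th disjunct of $\ltr_\tau p$ implies $\tau_\alpha$ when $\beta<\alpha$, and implies $\tau_\alpha\imp p$ when $\beta\ge\alpha$.

Now let $\Ltr$ be any model with time map $\tau$. It is step-indexed by $\tau$, so $\ltr_\tau\le\ltr$ and there is a unique morphism $\Ltr_\tau\to\Ltr$. Suppose that $\Ltr$ is standard. We prove $U_\alpha\wedge\ltr p\vdash\ltr_\tau p$ by induction on $\alpha\le\rho$. Only the successor case needs an argument. By (S2),
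\[ U_{\alpha+1}\wedge\ltr p\ \vdash\ (U_\alpha\wedge\ltr p)\vee\bigl(U_{\alpha+1}\wedge(U_\alpha\imp p)\bigr). \]
The first disjunct implies $\ltr_\tau p$ by induction, and the second does so by definition. Taking $\alpha=\rho$ gives $\ltr=\ltr_\tau$. The morphism $\Ltr_\tau\to\Ltr$ is then invertible by (S1) and Lemma~\ref{lem:plus}(3).
\end{proof}

\section{Domain equations from L\"ob induction}\label{sec:dom}

Palombi and Sterling leave algebraic compactness out of their axioms, preferring to solve domain equations by fixed points on universes as in~\cite{BirM}. We show that in a topos it follows from the axioms.

\subsection{Locally contractive functors and local solutions}

Fix a later modality on $\Sh(\X)$. Applying $\Ltr$ to the hom-objects of an $\Sh(\X)$-enriched category $\C$ gives an enriched category $\Ltr\C$ with the same objects, and an enriched functor $\nxt:\C\to\Ltr\C$.

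\begin{definition}[{Birkedal \emph{et al.}~\cite[Definition~7.2]{BMSS}}]
An enriched functor $F:\C\to\mathcal D$ is \emph{locally contractive} if $F=F'\circ\nxt$ for some enriched functor $F':\Ltr\C\to\mathcal D$.
\end{definition}

For instance, $\Ltr$ is a locally contractive endofunctor of $\Sh(\X)$, by way of the canonical maps $\Ltr(B^A)\to(\Ltr B)^{\Ltr A}$.

For an open $U$, let $\C_U$ be the ordinary category with the objects of $\C$, whose morphisms $A\to B$ are the maps $U\to\C(A,B)$. We call these \emph{morphisms over $U$}. For fixed $A$ and $B$ they form a sheaf on $\Opn(\X)$, and enriched functors act on them compatibly with restriction.

\begin{definition}
We say that $\C$ \emph{has descent} if the following holds. Suppose given a set of opens $V_i$, objects $A_i$, and isomorphisms $\varphi_{ij}:A_j\to A_i$ over $V_i\wedge V_j$ such that $\varphi_{ij}\varphi_{jl}=\varphi_{il}$ over $V_i\wedge V_j\wedge V_l$. Then there are an object $A$ and isomorphisms $\psi_i:A\to A_i$ over $V_i$ such that $\psi_i=\varphi_{ij}\psi_j$ over $V_i\wedge V_j$.
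\end{definition}

An enriched category is \emph{complete} if it has cotensors and small conical limits.

\begin{lemma}\label{lem:descent}
Complete enriched categories have descent. Descent is preserved by opposites and binary products.
\end{lemma}

See Appendix~\ref{app:descent} for the proof.

\subsection{Algebraic compactness}

\begin{theorem}[Algebraic compactness]\label{thm:compact}
In a Grothendieck model, let $F$ be a locally contractive endofunctor of an enriched category $\C$ with descent. Then there is an isomorphism $FA\to A$ for some $A$. Every such isomorphism is an initial $F$-algebra, and its inverse is a final $F$-coalgebra.
\end{theorem}

\begin{proof}
Write $F=F'\circ\nxt$. A \emph{solution over $U$} is an object $A$ with an isomorphism $s:FA\to A$ in $\C_U$.

\emph{Solutions are unique.} Let $c:A\to FA$ and $b:FB\to B$ be morphisms over $U$. Apply Lemma~\ref{lem:fix} to the map
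\[ U\times\Ltr\C(A,B)\to\C(A,B),\qquad z\mapsto b\circ F'z\circ c. \]
It yields a unique $h:A\to B$ over $U$ with $h=b\circ Fh\circ c$. Taking $c=s^{-1}$ shows that a solution $s$ is an initial algebra in $\C_U$. Taking $b=s$ shows that $s^{-1}$ is a final coalgebra.

\emph{Solutions glue.} Let $(V_i)$ list all opens over which a solution exists, choose solutions $(A_i,s_i)$ over them, and put $V=\bigvee_iV_i$. Over $V_i\wedge V_j$ there is a unique algebra morphism $\varphi_{ij}:A_j\to A_i$. By uniqueness these are isomorphisms satisfying the cocycle condition, so descent provides $A$ and $\psi_i:A\to A_i$. The isomorphisms
\[ \psi_i^{-1}\circ s_i\circ F\psi_i:FA\to A\quad\text{over }V_i \]
agree on overlaps, because the $\varphi_{ij}$ are algebra morphisms. They glue, as do their inverses, to a solution $s:FA\to A$ over $V$.

\emph{Solutions extend by one step.} Send a morphism $f:V\to\C(B,B')$ to the composite
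\[ \Ltr V\xrightarrow{\ \Ltr f\ }\Ltr\C(B,B')\xrightarrow{\ F'\ }\C(FB,FB'). \]
Since $\Ltr$ preserves products and $F'$ is an enriched functor, this defines a functor $\C_V\to\C_{\Ltr V}$. It takes $s$ to an isomorphism $FFA\to FA$, so $FA$ is a solution over $\Ltr V$.

Thus $\Ltr V$ is one of the $V_i$, and $\ltr V\le V$. By L\"ob induction, $V=1$.
\end{proof}

\begin{corollary}
In a Grothendieck model, let $\C$ be complete and let $F:\C^\op\times\C\to\C$ be locally contractive. There is an object $A$ with $F(A,A)\cong A$, unique up to isomorphism.
\end{corollary}

\begin{proof}
We use Freyd's symmetrization~\cite{Fre}. The endofunctor $(A,B)\mapsto(F(B,A),F(A,B))$ of $\C^\op\times\C$ is locally contractive. By Lemma~\ref{lem:descent} and Theorem~\ref{thm:compact} it has a fixed point $(A,B)$, unique up to isomorphism. As $(B,A)$ is another, $A\cong B$ and $F(A,A)\cong A$. Any $A'$ with $F(A',A')\cong A'$ gives a fixed point $(A',A')$, so $A'\cong A$.
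\end{proof}

\begin{proof}[Proof of Theorem A]
In view of Theorems~\ref{thm:rep}, \ref{thm:class}, and~\ref{thm:compact}, it remains to derive L\"ob induction from condition (3). Apply that condition to $\Ltr$ itself. Its final coalgebra is $1$, so $1$ is also its initial algebra. If $\rho$ is the height, then $U_\rho$ is a $\Ltr$-algebra and hence receives a map from $1$. So $U_\rho=1$, and Theorem~\ref{thm:rep} applies.
\end{proof}

\begin{scholium}
The uniqueness argument and the passage to mixed variance are as in~\cite[\S7]{BMSS}. The new part of Theorem~\ref{thm:compact} is existence. This was previously obtained from a well-founded presentation of the topos~\cite[\S8]{BMSS}, \cite{ST}. Our proof needs no presentation, so it covers Example~\ref{ex:real} and every model built over $\Set$ by the methods of~\cite{PS}.
\end{scholium}

\begin{example}[Failure in an elementary model]
Theorem~\ref{thm:compact} has no analogue for arbitrary geometric universes. Consider the presheaves $A$ on $\omega$ with $|\coprod_nA(n)|<\beth_\omega$. They include $\Omega$ and $\mathbb N$, and are closed under finite limits, exponentials, and $\Ltr$, so they form a model. A solution of $A\cong\Omega^{\mathbb N\times\Ltr A}$ would satisfy $|A(0)|\ge\beth_1$ and $|A(n+1)|\ge2^{|A(n)|}$. The model therefore contains none.
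\end{example}

\section{Coinduction in multi-clock topoi}\label{sec:coind}

\begin{definition}\label{def:multi}
Following~\cite{PS}, a \emph{multi-clock model} is a geometric universe $\E$ with an object $K$ and a model structure on $\E/K$. Its later operator is a family $\ltr_k:\Omega\to\Omega$ indexed by $k:K$. The model \emph{has force} if the following hold in $\E$:
\begin{align}
&\forall\varphi{:}\Omega^K.\ (\forall k.\,\ltr_k(\varphi k))\imp\forall k.\,\varphi k,\tag{F}\\
&\neg\forall k.\,\bot.\tag{N}
\end{align}
\end{definition}

Axiom (N) rules out the empty object of clocks. Both axioms hold in the models of~\cite{BM,SH,Mog}.

In this section $\E=\Sh(\X)$. We write $\X/K$ for the \'etale topos with sheaves $\E/K$, so that $\Opn(\X/K)$ is the frame of predicates on clocks. The height $\rho$, the opens $U_\alpha$, and the time map $\tau:\X/K\to\widehat\rho$ refer to the model on this slice.

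\begin{observation}
Morphisms from $\X$ to the bagtopos of $\widehat\rho$ correspond to pairs of a sheaf $K$ and a morphism $\X/K\to\widehat\rho$~\cite[\S5.1]{PS}. Hence every multi-clock Grothendieck model of height $\rho$ has a canonical morphism to this bagtopos, which for $\rho=\omega$ is the Bizjak--M{\o}gelberg topos. By Theorem~\ref{thm:class}, the standard multi-clock models of height $\rho$ on $\X$ correspond to those morphisms for which $\X/K\to\widehat\rho$ is an open surjection.
\end{observation}

\subsection{What clock quantification computes}

Let $\Phi$ be a monotone operator on the subsets of a set $I$. Its greatest fixed point is the eventual value of the decreasing sequence
\[ \Phi^0=I,\qquad\Phi^{\alpha+1}=\Phi(\Phi^\alpha),\qquad\Phi^\lambda=\bigcap_{\alpha<\lambda}\Phi^\alpha. \]
Its encoding by clocks is the predicate $\forall k.\,P_i(k)$, where the $P_i\in\Opn(\X/K)$ solve the guarded equations
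\begin{equation}\label{eq:guarded}
P_i=\bigvee_{S\subseteq I,\ i\in\Phi S}\ \bigwedge_{j\in S}\ltr P_j\qquad(i\in I).
\end{equation}

\begin{theorem}\label{thm:approx}
In a multi-clock Grothendieck model of height $\rho$, the equations \eqref{eq:guarded} have a unique solution, and $\forall k.\,P_i(k)$ holds if and only if $i\in\Phi^\rho$.
\end{theorem}

\begin{proof}
Given two solutions $P$ and $P'$, let $W=\bigwedge_i(P_i\Leftrightarrow P'_i)$. Then $\ltr W\le(\ltr P_j\Leftrightarrow\ltr P'_j)$ for every $j$, so $\ltr W\le W$ by \eqref{eq:guarded}. L\"ob induction gives $W=1$.

In $\Opn(\widehat\rho)$, put $Q_i=\{\beta<\rho\mid i\in\Phi^{\beta+1}\}$. Then $\beta\in\ltr Q_j$ if and only if $j\in\bigcap_{\gamma<\beta}\Phi^{\gamma+1}=\Phi^\beta$. So $\beta$ belongs to the right side of \eqref{eq:guarded} for $Q$ exactly when $i\in\Phi(\Phi^\beta)$, and $Q$ is a solution in $\Opn(\widehat\rho)$. By Theorem~\ref{thm:rep}, $\tau^*$ is injective on opens and preserves joins, meets, and $\ltr$. Hence $P_i=\tau^*Q_i$, and $P_i=1$ if and only if $Q_i=\rho$, that is, if and only if $i\in\Phi^\rho$.
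\end{proof}

\begin{example}\label{ex:countdown}
Let $I=\rho+1$ and $\Phi S=\{\alpha\mid\exists\beta<\alpha.\,\beta\in S\}$. The greatest fixed point consists of the ordinals from which one can count down forever, so it is empty. But $\Phi^\rho=\{\rho\}$. In a model of height $\rho$, the countdown from $\rho$ thus outlasts every clock.
\end{example}

\subsection{Uncountable heights are necessary}

Write $\Pf$ for the Kuratowski-finite powerset. The next result shows that the ordinal $\omega_1$ used in~\cite{Mog} cannot be lowered by changing the topos.

\begin{theorem}
Consider a nondegenerate multi-clock Grothendieck model with force. Suppose that either
\begin{enumerate}
\item $\forall k.\,\exists n{:}\mathbb N.\,R(k,n)$ implies $\exists n{:}\mathbb N.\,\forall k.\,R(k,n)$ for every $R$, or
\item the canonical map $\Pf(\forall k.A_k)\to\forall k.\,\Pf(A_k)$ is epic for every quotient $A$ of $\mathbb N$ in $\Sh(\X/K)$.
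\end{enumerate}
Then the height of the model is at least $\omega_1$.
\end{theorem}

\begin{proof}
Let $\lambda\le\rho$ be least such that the open $V=\forall k.\,U_\lambda(k)$ of $\X$ is nonzero. By (N), $\lambda\ne0$, and by (F), $\lambda$ is not a successor. Suppose that $\rho$ is countable, and choose an increasing sequence $(\alpha_n)$ cofinal in $\lambda$. Then $V$ implies $\forall k.\,\exists n.\,U_{\alpha_n}(k)$, while each open $\forall k.\,U_{\alpha_n}(k)$ is zero. This contradicts (1).

For (2), let $A_k$ be the quotient of $\mathbb N$ by the equivalence relation
\[ m\sim n\iff m=n\ \vee\ U_{\alpha_{\min(m,n)}}(k). \]
If $U_{\alpha_n}(k)$ holds, then $[0],\dots,[n]$ exhaust $A_k$. So over $V$ each $A_k$ is a finite subset of itself, and (2) gives $V\le\bigvee_NV_N$. Here $V_N$ states that there are $x_1,\dots,x_N:\forall k.A_k$ whose values exhaust $A_k$ for every $k$.

Assume $V_N$ and fix $k$. Each of the $N+1$ elements $[0],\dots,[N]$ equals some $x_jk$, so $m\sim n$ for some $m<n\le N$. Hence $U_{\alpha_N}(k)$ holds. It follows that $V_N\le\forall k.\,U_{\alpha_N}(k)=0$ for all $N$, contradicting $V\ne0$.
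\end{proof}

\section{Choice over clocks contradicts impredicativity}\label{sec:paradox}

The counterexamples of Section~\ref{sec:coind} use an external ordinal at which the iteration of $\ltr$ reaches $\top$. No such ordinal is available in type theory or in a general geometric universe. Nor can we expect an internal one, since intuitionistically fixed points cannot always be reached by transfinite iteration~\cite{BL}.

We avoid the difficulty by letting the predicates on clocks serve as their own step-indices. We iterate $\ltr$ along them coinductively, which requires no well-foundedness. The resulting argument follows the pattern of the paradoxes of Burali-Forti and Girard~\cite{Gir}.

\subsection{Step-indexing without ordinals}

Work in intuitionistic higher-order logic with a sort $K$ and operators $\ltr_k:\Omega\to\Omega$. We assume only that each $\ltr_k$ is monotone and supports L\"ob induction, and that (F) and (N) of Definition~\ref{def:multi} hold.

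Let $L=\Omega^K$ with the pointwise order. For $\varphi,\psi:L$ define
\[ (\ltr\varphi)k=\ltr_k(\varphi k),\qquad\Box\varphi=\forall k.\,\varphi k,\qquad\varphi\prec\psi\iff\ltr\varphi\le\psi. \]
Call $\varphi$ \emph{proper} if $\neg\Box\varphi$. L\"ob induction shows that $\ltr\varphi\le\varphi$ implies $\Box\varphi$. Axiom (F) says that $\Box\ltr\varphi$ implies $\Box\varphi$, so $\ltr$ preserves properness.

Our first lemma says that one cannot count down forever from a proper predicate.

\begin{lemma}\label{lem:nodescent}
Let $S\subseteq L$, and suppose that for each $\psi\in S$ there exists $\varphi\in S$ with $\varphi\prec\psi$. Then $\Box\psi$ for all $\psi\in S$.
\end{lemma}

\begin{proof}
Let $m=\bigwedge S$. Given $\psi\in S$, take $\varphi\in S$ with $\varphi\prec\psi$; then $\ltr m\le\ltr\varphi\le\psi$. Thus $\ltr m\le m$, and so $\Box m$.
\end{proof}

\begin{construction}
Define a monotone operator $\Xi$ on the complete lattice $L^L$ by
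\[ \Xi(g)(\psi)=\bigvee_{\varphi\prec\psi}\ltr(g\varphi). \]
Let $G=\bigvee\{g\mid g\le\Xi g\}$ be its greatest fixed point. Thus
\begin{equation}\label{eq:G}
G\psi k\iff\exists\varphi.\ \varphi\prec\psi\wedge\ltr_k(G\varphi k).
\end{equation}
Informally, $G\psi k$ says that some countdown from $\psi$ outlasts the clock $k$.
\end{construction}

\begin{lemma}\label{lem:G}
For all $\varphi,\psi:L$:
\begin{enumerate}
\item if $\varphi\le\psi$ then $G\varphi\le G\psi$;
\item if $\varphi\prec\psi$ then $G\varphi\prec G\psi$;
\item $G\psi\le G(G\psi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Claims (1) and (2) are immediate from \eqref{eq:G}. For (3), define
\[ H\chi=\bigvee\{G\psi\mid\psi:L,\ G\psi\le\chi\}. \]
We show that $H\le\Xi H$. Suppose $G\psi\le\chi$ and $\varphi\prec\psi$. Then $G\varphi\prec\chi$ by (2), and $G\varphi\le H(G\varphi)$ by the definition of $H$. Therefore
\[ \ltr(G\varphi)\le\ltr(H(G\varphi))\le\Xi(H)(\chi). \]
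Taking the join over $\varphi\prec\psi$ gives $G\psi\le\Xi(H)(\chi)$, and taking the join over $\psi$ gives $H\chi\le\Xi(H)(\chi)$. Hence $H\le G$, and so $G\psi\le H(G\psi)\le G(G\psi)$.
\end{proof}

The next lemma is the elementary counterpart of Example~\ref{ex:countdown}.

\begin{lemma}\label{lem:cover}
Let $v=\bigvee\{G\psi\mid\psi\text{ proper}\}$. Then $\neg\neg\Box v$.
\end{lemma}

\begin{proof}
For proper $\psi$ we have $G\psi\le v$, so $G\psi\le G(G\psi)\le Gv$ by Lemma~\ref{lem:G}(3,1). Hence $v\le Gv$.

Suppose that $v$ is proper. Then $\ltr v$ is proper, so $G(\ltr v)\le v$. Applying Lemma~\ref{lem:G}(2) to $v\prec\ltr v$, we obtain
\[ \ltr v\le\ltr(Gv)\le G(\ltr v)\le v. \]
L\"ob induction gives $\Box v$, a contradiction.
\end{proof}

\subsection{The paradox}

\begin{theorem}\label{thm:paradox}
Under the assumptions of this section, the following principle is refutable:
\begin{equation}
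\forall R.\ \bigl(\forall k.\,\exists\psi{:}L.\,R(k,\psi)\bigr)\imp\exists f{:}L^K.\,\forall k.\,R(k,fk).\tag{C}
\end{equation}
\end{theorem}

\begin{proof}
Assume (C). As our goal is a contradiction, Lemma~\ref{lem:cover} allows us to assume $\Box v$, and (N) allows us to assume a clock $k_0$. Call $f:L^K$ \emph{live} if $\forall k.\,G(fk)k$.

The statement $\Box v$ says that for each $k$ there is a proper $\psi$ with $G\psi k$. By (C), there is a live $f_0$ all of whose values are proper.

Now let $f$ be any live function. By \eqref{eq:G}, for each $k$ there exists $\varphi\prec fk$ with $\ltr_k(G\varphi k)$. By (C) there is $f':L^K$ such that
\[ \forall k.\,f'k\prec fk\qquad\text{and}\qquad\forall k.\,\ltr_k\bigl(G(f'k)k\bigr). \]
Axiom (F), applied to the predicate $\lambda k.\,G(f'k)k$, shows that $f'$ is live.

The set $S=\{fk_0\mid f\text{ live}\}$ therefore satisfies the hypothesis of Lemma~\ref{lem:nodescent}. It follows that $\Box(f_0k_0)$. But $f_0k_0$ is proper.
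\end{proof}

\begin{corollary}\label{cor:epi}
In a nondegenerate multi-clock model with force, the object of clocks is not internally projective. In particular, clock quantification $\E/K\to\E$ does not preserve epimorphisms.
\end{corollary}

\begin{proof}
Suppose that $(-)^K$ preserves epimorphisms, as it does if clock quantification preserves them. Let $R\subseteq\Gamma\times K\times L$ satisfy the premise of (C) in context $\Gamma$, so that $R\to\Gamma\times K$ is epic. Pull back the epimorphism $R^K\to(\Gamma\times K)^K$ along the unit $\Gamma\to(\Gamma\times K)^K$. The result is a cover of $\Gamma$ over which the required $f$ exists. Thus (C) holds, contradicting Theorem~\ref{thm:paradox}.
\end{proof}

\subsection{Consequences for clocked type theories}

We use the following facts about CCTT~\cite{KMV}. For (3), see also~\cite[\S3]{Mog}, \cite{MV}, and~\cite{MZ}.
\begin{enumerate}
\item The type formers $\forall\kappa.A$ and $\Ltr^\kappa A$ preserve propositions, and universes are closed under them.
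\item $\Ltr^\kappa$ acts on functions. In any context there are terms of types $(\Ltr^\kappa A\to A)\to A$ and $(\forall\kappa.\Ltr^\kappa A)\to\forall\kappa.A$, where $A$ may depend on $\kappa$.
\item Induction under clocks provides $(\forall\kappa.\mathbf 0)\to\mathbf 0$, and also $(\forall\kappa.\|A\|)\to\|\forall\kappa.A\|$ for $A$ depending on $\kappa$.
\end{enumerate}

\begin{corollary}[CCTT refutes resizing]\label{cor:cctt}
CCTT proves that the type of propositions in a universe $\mathsf U_0$ is not equivalent to any type in $\mathsf U_0$. With a second universe $\mathsf U_1$ above $\mathsf U_0$, it proves the negation of the resizing axiom
\[ \prod_{P:\mathsf U_1}\Bigl(\mathsf{isProp}\,P\to\sum_{Q:\mathsf U_0}(Q\simeq P)\Bigr). \]
\end{corollary}

\begin{proof}
In the proof of Theorem~\ref{thm:paradox}, the sort $K$ occurs only as the domain of universal quantifiers and of functions. Both are expressed by $\forall\kappa$, so it does not matter that clocks do not form a type.

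Let $\Omega$ be the type of propositions in $\mathsf U_0$, put $L=\forall\kappa.\Omega$, and read $\exists$ as truncated $\Sigma$. Either of the two hypotheses to be refuted makes $\Omega$ closed, up to logical equivalence, under quantification over $L$, $L\to L$, and $\forall\kappa.L$. This suffices to define $G$, $H$, $v$, and the meet of $S$. Facts (1) and (2) supply the monotone operators $\ltr_\kappa$, L\"ob induction, and (F). Fact (3) supplies (N). It also supplies (C), as the composite
\[ \forall\kappa.\Bigl\|\sum_{\psi:L}R(\kappa,\psi)\Bigr\|\to\Bigl\|\forall\kappa.\sum_{\psi:L}R(\kappa,\psi)\Bigr\|\to\Bigl\|\sum_{f:\forall\kappa.L}\forall\kappa.R(\kappa,f\kappa)\Bigr\|. \]
The proof of Theorem~\ref{thm:paradox} now produces an element of $\mathbf 0$.
\end{proof}

This completes the proof of Theorem~B.

\begin{corollary}
No nondegenerate Grothendieck $\infty$-topos models CCTT in such a way that propositions are the $(-1)$-truncated objects, $\|-\|$ is $(-1)$-truncation, and $\forall\kappa$ is the dependent product over an object $K$.
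\end{corollary}

\begin{proof}
In such a model $(-)^K$ would preserve effective epimorphisms, by fact (3). Let $K_0$ be the $0$-truncation of $K$, so that $A^K\simeq A^{K_0}$ for every $0$-truncated $A$. Since $\Omega$ is $0$-truncated, the operators $\ltr_k$ and their axioms descend to $K_0$. Then $K_0$ is internally projective in the topos of $0$-truncated objects. This is impossible by the proof of Corollary~\ref{cor:epi}, which uses only the operators.
\end{proof}

\begin{scholium}
Resizing is known to fail in particular models of cubical type theory, such as Uemura's cubical assemblies~\cite{Uem} and certain presheaf models studied by Swan (see~\cite{dJE}). Corollary~\ref{cor:cctt} is a derivation in CCTT, so it applies to all models of that theory.

Impredicativity and choice over clocks are each compatible with the remaining axioms. The presheaf topoi of~\cite{BM,SH,Mog} have the first, and the cubical model of~\cite{KMV} has the second. By Theorem~\ref{thm:paradox}, no model has both.
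\end{scholium}

\appendix

\section{Proofs of auxiliary results}\label{sec:app}

\subsection{Guarded fixed points without well-pointedness}\label{app:fix}

\begin{proof}[Proof of Lemma~\ref{lem:fix}]
Let $V=\{a:A\mid U\wedge a=f(\nxt\,a)\}$, with inclusion $x:V\to A$. For $a,b\in V$, the proposition $\ltr(a=b)$ implies $\nxt\,a=\nxt\,b$ by \eqref{eq:nexteq}, and hence $a=b$. By L\"ob induction, $V$ is subterminal. This proves uniqueness, and it remains to show that $U\le V$.

Let $W=U\wedge\Ltr V$, so that $V\le W$. Define $y:W\to A$ by $y=f(\Ltr x)$. Its restriction to $V$ is $f(\Ltr x\circ\nxt_V)=f(\nxt\,x)=x$. Since $\Ltr W$ is subterminal, $\nxt_W$ is the composite of the inclusions $W\to\Ltr V\to\Ltr W$. Hence, over $W$,
\[ \nxt_A\circ y=\Ltr y\circ\nxt_W=\Ltr(y|_V)=\Ltr x. \]
Thus $y=f(\nxt\,y)$, so $y$ factors through $V$ and $U\wedge\ltr V\le V$. By L\"ob induction, $U\le(\ltr V\imp V)\le V$.
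\end{proof}

\subsection{The plus construction}\label{app:plus}

\begin{proof}[Proof of Lemma~\ref{lem:plus}]
We argue in the internal language. We repeatedly use that if $p_1\wedge\dots\wedge p_n$ implies $q$, then $\ltr p_1\wedge\dots\wedge\ltr p_n$ implies $\ltr q$.

(1) The object $1^+$ is terminal because $s\inh$ implies $s=\{*\}$. For pullbacks, let $f:A\to C$ and $g:B\to C$, and take $[s]\in A^+$ and $[t]\in B^+$ with $\ltr(fs=gt)$. Put
\[ u=\{(a,b)\mid a\in s,\ b\in t,\ fa=gb\}. \]
From $s\inh$, $t\inh$, and $fs=gt$ we get $u\inh$, $\pi_1u=s$, and $\pi_2u=t$. So $[u]\in(A\times_CB)^+$ lies over $([s],[t])$. It is the only such element, because $u\inh$, $\pi_1u=\pi_1u'$, and $\pi_2u=\pi_2u'$ together imply $u=u'$. Thus $(-)^+$ is left exact.

The two maps $A^+\to A^{++}$ send $[s]$ to the classes of $\{[s]\}$ and of $\{[\{a\}]\mid a\in s\}$. These subsets are equal when $s\inh$, so the modality is well-pointed. Finally, $\nxt^+p=\nxt^+\top$ in $\Omega^+$ is equivalent to $\ltr p$. By \eqref{eq:nexteq}, the operator of $(-)^+$ is therefore $\ltr$.

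(2) Let $\eta:A\to\widetilde A$ be the singleton map. For $[s]\in A^+$ we have $\eta^+[s]=\nxt^+s$, since $s\inh$ implies $\{\{a\}\mid a\in s\}=\{s\}$. Any morphism $\theta:(-)^+\to\Ltr$ must therefore satisfy
\begin{equation}\label{eq:theta}
(\Ltr\eta)(\theta[s])=\nxt\,s.
\end{equation}
As $\Ltr\eta$ is monic, $\theta$ is unique. If $\theta$ exists, then $\nxt^+p=\nxt^+\top$ implies $\nxt\,p=\nxt\,\top$, so $\ltr\le\ltr'$.

Conversely, suppose $\ltr\le\ltr'$. By the definition of $\ltr'$, the element $\nxt\,s$ lies in the image of $\Ltr\eta$ exactly when $\ltr'(s\inh)$. Hence \eqref{eq:theta} defines $\theta[s]$, and by \eqref{eq:nexteq} the value does not depend on the representative $s$. Naturality of $\theta$ and the equation $\theta[\{a\}]=\nxt\,a$ follow from the naturality of $\eta$ and $\nxt$, after composing with $\Ltr\eta$.

(3) Let $\ltr=\ltr'$. Then $\theta$ is monic by \eqref{eq:nexteq} and \eqref{eq:theta}. Suppose that $\nxt$ is epic on injectives, and let $y\in\Ltr A$. The partial map classifier $\widetilde A$ is injective, so $(\Ltr\eta)y=\nxt\,s$ for some $s$. Then $\ltr(s\inh)$ holds and $y=\theta[s]$. Thus $\theta$ is invertible.

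For the converse, it suffices to show that $\nxt^+$ is epic at an injective $A$. Choose a retraction $r$ of $\eta$. Then $s\inh$ implies $s=\{rs\}$, so every $[s]\in A^+$ equals $\nxt^+(rs)$.
\end{proof}

\subsection{Descent in complete enriched categories}\label{app:descent}

\begin{proof}[Proof of Lemma~\ref{lem:descent}]
For opposites, invert the isomorphisms; for products, work componentwise. Now let $\C$ be complete, and write $U\pitchfork B$ for the cotensor. Given $V_i$, $A_i$, and $\varphi_{ij}$, let $A$ be the equalizer of the pair
\[ \prod_iV_i\pitchfork A_i\ \rightrightarrows\ \prod_{i,j}(V_i\wedge V_j)\pitchfork A_i. \]
At $(i,j)$, the first map restricts the $i$th component, and the second restricts the $j$th component and applies $\varphi_{ij}$.

For an open $W$ and an object $B$, morphisms $f:B\to A$ over $W$ then correspond naturally to families of morphisms $f_i:B\to A_i$ over $W\wedge V_i$ with $f_i=\varphi_{ij}f_j$ on overlaps. Let $(\psi_i)$ correspond to the identity of $A$, so that $f_i=\psi_if$ and $\psi_i=\varphi_{ij}\psi_j$.

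Take $W=V_l$. Such a family is determined by $f_l$, and by the cocycle condition every $f_l$ extends to a family by $f_i=\varphi_{il}f_l$. Composition with $\psi_l$ is thus a bijection $\C_{V_l}(B,A)\to\C_{V_l}(B,A_l)$ for every $B$. By the Yoneda lemma, $\psi_l$ is invertible over $V_l$.
\end{proof}

\end{document}
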